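\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,xcolor,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\code}{\mathrm{code}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defterm}[1]{{\color{darkred}\emph{#1}}}

\begin{document}

\title{Integral Hecke deformations of orbit harmonics rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

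\begin{abstract}
Consider a finite $\symm_n$-stable point set whose coordinates are taken from a list of indeterminates. We prove that its reduced lexicographic Gr\"obner basis has polynomial coefficients if and only if the same is true, over $\ZZ[q]$, after the quantization of Huang--Rhoades--Scrimshaw. An edge count decides when this happens. As a consequence, the Garsia--Procesi rings and all of Griffin's rings $R_{n,\lambda,s}$ deform to graded modules over the Hecke algebra $H_n(q)$, over any field and for any $q$. The case $q=0$ solves a problem of Huang--Rhoades. For $q\neq0$ we give an explicit Gr\"obner basis, which at $q=1$ answers a question of Griffin.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a family of graded Hecke modules, flat over $\ZZ[q]$, which passes through a given orbit harmonics ring at $q=1$. Huang--Rhoades--Scrimshaw~\cite{HRSc} deformed the generalized coinvariant rings $R_{n,k}$ of Haglund--Rhoades--Shimozono~\cite{HRS} over the field $\QQ(q)$. Their main theorem obtains the deformed ring from a quantized point set. They note that any finite $\symm_n$-stable point set can be quantized, but that the Hilbert series may change.

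We determine exactly which point sets have a quantized Gr\"obner basis free of denominators (Theorem~\ref{criterion}). For all of these, we extend the main theorem of~\cite{HRSc} to every field and every choice of parameters that keeps the points distinct (Theorem~\ref{flat}). The resulting rings have the same Hilbert series at every value of $q$, including zero and roots of unity.

The main examples are Griffin's rings $R_{n,\lambda,s}$~\cite{Griffin}, which include both $R_{n,k}$ and the Garsia--Procesi rings $R_\lambda$~\cite{GP}. The closest earlier results on these rings are as follows.
\begin{itemize}
\item Blasiak~\cite{Blasiak} constructed Hecke analogs of $R_\lambda$ from the canonical basis of the affine Hecke algebra. His parameter is invertible.
\item Huang~\cite{Huang} showed that the defining ideal of $R_\lambda$ is stable under $H_n(0)$ only when $\lambda$ is a hook. Huang--Rhoades~\cite{HR} found a $0$-Hecke analog of $R_{n,k}$ and asked for one of $R_\lambda$ \cite[Sec.~7]{HR}. Corollary~\ref{character} and Theorem~\ref{largest} provide it.
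\item At $q=1$, Griffin~\cite{Griffin} found a monomial basis and the graded character of $R_{n,\lambda,s}$. Chou~\cite{Chou} proved that this basis persists when the coordinates of the points are treated as variables. Griffin asked for an explicit Gr\"obner basis \cite[Sec.~1]{Griffin}, and Theorem~\ref{presentation} gives one.
\end{itemize}

For us the \defterm{Hecke algebra} $H_n(q)$ is the $\ZZ[q]$-algebra on generators $T_1,\dots,T_{n-1}$ with the braid relations and $(T_i+1)(T_i-q)=0$. It has a basis $\{T_\sigma:\sigma\in\symm_n\}$. It acts on polynomials in $\xx_n=(x_1,\dots,x_n)$ by
\begin{equation}\label{action}
T_i f = qf+(x_{i+1}-qx_i)\,\frac{f-s_if}{x_i-x_{i+1}},
\end{equation}
where $s_i$ exchanges $x_i$ and $x_{i+1}$. This is the action used in~\cite{HRSc}.

We record an ordered set partition of $[n]$ into $s$ possibly empty blocks as the word $w\in[s]^n$ in which $w_i$ names the block containing $i$. Write $|w|_r$ for the number of occurrences of $r$ in $w$. The \defterm{content} of $w$ is $(|w|_1,\dots,|w|_s)$. Throughout, $\Omega$ is a set of weak compositions of $n$ with $s$ parts, and $W_\Omega$ is the set of words with content in $\Omega$. Every $\symm_n$-stable subset of $[s]^n$ has this form.

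\section{Results}

Let $B=\ZZ[q,\alpha_1,\dots,\alpha_s]$ be a polynomial ring. Following~\cite{HRSc}, attach to $w\in[s]^n$ the point $y(w)\in B^n$ whose $i$th coordinate is $q^j\alpha_r$ when $w_i$ is the $(j+1)$st occurrence of $r$. For instance,
\[
y(21221)=(\alpha_2,\ \alpha_1,\ q\alpha_2,\ q^2\alpha_2,\ q\alpha_1).
\]
Put $Y^{(q)}_\Omega=y(W_\Omega)$. Setting $q=1$ gives an $\symm_n$-stable set $Y^{(1)}_\Omega$. For a finite point set $Y$ over a field, $\II(Y)$ denotes its vanishing ideal, and $\TT(Y)$ the ideal generated by the top degree components of elements of $\II(Y)$. Both have codimension $|Y|$. As in~\cite{Chou,CMR}, we keep the $\alpha_r$ as variables.

\begin{defn}
Let $\II_\Omega\subseteq B[\xx_n]$ be the ideal of polynomials vanishing on $Y^{(q)}_\Omega$. Let $I^{(q)}_\Omega\subseteq\ZZ[q][\xx_n]$ be its image under $\alpha_1=\dots=\alpha_s=0$, and put
\[
R^{(q)}_\Omega=\ZZ[q][\xx_n]/I^{(q)}_\Omega.
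\]
Given a field $K$ and $z\in K$, the specialization $q\mapsto z$ yields an ideal $I^{(z)}_\Omega\subseteq K[\xx_n]$ with quotient $R^{(z)}_\Omega$.
\end{defn}

Our criterion compares two numbers. For $W\subseteq[s]^n$ and a word $u$, let $W_u=\{v:uv\in W\}$. Define $\AAA(W)\subseteq\ZZ_{\ge0}^n$ by $\AAA(W)=W$ when $n=0$, and otherwise by
\begin{equation}\label{lex}
\AAA(W)=\{(a_1,a') : a'\in\AAA(W_r)\text{ for more than $a_1$ letters $r$}\}.
\end{equation}
This is the usual recursion for the lexicographic standard monomials of a point set~\cite{CM,FRR}. By induction $|\AAA(W)|=|W|$. Write $\AAA_\Omega=\AAA(W_\Omega)$ and $|a|=a_1+\dots+a_n$. The first number is
\[
d(\Omega)=\sum_{a\in\AAA_\Omega}|a|.
\]

Next, take a word $w$, a position $i$, and a letter $r\ne w_i$. Let $w_i\cdots w_j$ be the shortest factor starting at $i$ in which the letters $r$ and $w_i$ occur equally often, with $j=n$ if there is none. A \defterm{flip} interchanges these two letters within this factor. For instance, $i=2$ and $r=2$ turn $3113221$ into $3223111$. Flips are reversible, so they are the edges of a graph on $[s]^n$, which plays the role of a moment graph in the sense of~\cite{GKM}. The second number, $E(\Omega)$, counts the edges with both ends in $W_\Omega$. We will see that $d(\Omega)\ge E(\Omega)$. Call $\Omega$ \defterm{tight} if equality holds.

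Let \texttt{neglex} be the lexicographic term order with $x_n>\dots>x_1$.

\begin{theorem}\label{criterion}
For any $\Omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is tight.
\item[(b)] The reduced \texttt{neglex} Gr\"obner basis of $\II(Y^{(1)}_\Omega)\subseteq\QQ(\alpha)[\xx_n]$ has coefficients in $\QQ[\alpha]$.
\item[(c)] The reduced \texttt{neglex} Gr\"obner basis of $\II(Y^{(q)}_\Omega)\subseteq\QQ(q,\alpha)[\xx_n]$ has coefficients in $\ZZ[q,\alpha]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{flat}
Suppose that $\Omega$ is tight.
\begin{enumerate}
\item The ideal $I^{(q)}_\Omega$ is homogeneous and stable under $H_n(q)$. The quotient $R^{(q)}_\Omega$ is a free $\ZZ[q]$-module with basis $\{x^a:a\in\AAA_\Omega\}$.
\item For every term order with $x_1<\dots<x_n$, the ideal $I^{(q)}_\Omega$ has a monic Gr\"obner basis with these standard monomials.
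\item Specialize $q,\alpha_1,\dots,\alpha_s$ to elements of any field, with $q\mapsto z$. If the points of $Y^{(q)}_\Omega$ remain distinct, then the resulting set $Y$ satisfies $\TT(Y)=I^{(z)}_\Omega$.
\end{enumerate}
\end{theorem}

These theorems are proved in Section~\ref{Proofs}. Distinctness is necessary in (3) by a dimension count. Some hypothesis on $\Omega$ is needed as well. For $W_\Omega=\{13,22,31\}$ we have $d(\Omega)=3$ and $E(\Omega)=1$. With $\alpha=(1,2,3)$ over $\QQ$, the quotient by $\TT(Y)$ has Hilbert series $1+t+t^2$ at $z=1$, and $1+2t$ otherwise. We do not claim that tightness is necessary for equality of Hilbert series alone.

A convexity condition supplies many tight sets.

\begin{defn}
Let $\xi\in\mathbb{R}^s$ satisfy $\xi_r-\xi_{r'}\notin\ZZ$ for $r\ne r'$. We call $\Omega$ \defterm{centered at $\xi$} if, along with any $\beta$, it contains every weak composition of $n$ that differs from $\beta$ in exactly two coordinates and is closer to $\xi$ in the Euclidean norm.
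\end{defn}

Give the letter $r$ the \defterm{priority} $\xi_r-|w_1\cdots w_{i-1}|_r$ at position $i$ of $w$. Let $\code(w)=(a_1,\dots,a_n)$, where $a_i$ counts the letters with higher priority than $w_i$ at position $i$. This is a bijection $[s]^n\to\{0,\dots,s-1\}^n$, akin to the codes in~\cite{Griffin,RYZ}.

\begin{proposition}\label{centered}
If $\Omega$ is centered at $\xi$, then $\Omega$ is tight and $\AAA_\Omega=\code(W_\Omega)$.
\end{proposition}

Moving $m>0$ units from coordinate $r'$ of $\beta$ to coordinate $r$ brings $\beta$ closer to $\xi$ exactly when
\begin{equation}\label{closer}
\beta_r+m-\xi_r<\beta_{r'}-\xi_{r'}.
\end{equation}
This gives the following examples.
\begin{itemize}
\item For $\lambda\in\ZZ_{\ge0}^s$, the sets $\{\beta:\beta_r\ge\lambda_r\text{ for all }r\}$ and $\{\beta:\beta_r\le\lambda_r\text{ for all }r\}$ are centered at a small perturbation of $\lambda$. In particular, singletons are centered.
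\item If $W_\Omega$ is a lower order ideal of $[s]^n$, such as the set of parking functions, then $\Omega$ is centered at a point with $\xi_1\gg\dots\gg\xi_s$.
\item Unions and intersections of sets centered at $\xi$ are centered at $\xi$.
\end{itemize}
The set with $W_\Omega=\{11,22\}$ is tight but not centered.

We turn to module structure. The Specht modules $S^\mu$ are free over $\ZZ[q^{\pm1}]$, give the irreducible modules over $\QQ(q)$, and become the usual Specht modules at $q=1$~\cite{DJ}. The simple $H_n(0)$-modules are one-dimensional and indexed by subsets $S\subseteq[n-1]$, with $T_i$ acting by $-1$ for $i\in S$ and by $0$ otherwise. The \defterm{graded characteristic} $\Ch_t$ sums $t^dF_S$ over the composition factors of a graded $H_n(0)$-module, where $d$ is the degree and $F_S$ is the fundamental quasisymmetric function; see~\cite{HR}.

\begin{corollary}\label{character}
Let $\Omega$ be tight, and let $\grFrob(R^{(1)}_\Omega;t)=\sum_{\mu,d}c_{\mu,d}t^ds_\mu$ be the graded Frobenius image over $\QQ$. Let $z$ be an element of any field.
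\begin{enumerate}
\item If $z\ne0$, the degree $d$ part of $R^{(z)}_\Omega$ has the same composition factors as the specialization of $\bigoplus_\mu c_{\mu,d}S^\mu$.
\item If $z=0$, then $\Ch_t(R^{(0)}_\Omega)=\grFrob(R^{(1)}_\Omega;t)$.
\item If $\Omega$ is centered, then $\grFrob(R^{(1)}_\Omega;t)=\sum_{a\in\AAA_\Omega}t^{|a|}F_{\{i\,:\,a_i>a_{i+1}\}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $V$ be the degree $d$ part of $R^{(q)}_\Omega$, a free $\ZZ[q]$-module. Over $\QQ(q)$ it is a direct sum of Specht modules. Setting $q=1$ in the traces of the $T_\sigma$ shows that the multiplicities are the $c_{\mu,d}$. A combination of the $T_\sigma$ with indeterminate coefficients therefore has the same characteristic polynomial on $V$ as on $\bigoplus c_{\mu,d}S^\mu$. This identity survives specialization, so (1) follows from the Brauer--Nesbitt theorem.

For a composition $\gamma$ of $n$, let $\symm_\gamma$ be the Young subgroup and $M_\gamma$ the monomial quasisymmetric function. The element $\theta=\sum_{\sigma\in\symm_\gamma}T_\sigma$ satisfies $\theta^2=\rho(q)\theta$, where $\rho(q)=\sum_{\sigma\in\symm_\gamma}q^{\ell(\sigma)}$. Its trace on $V$ is thus $m\rho(q)$ for an integer $m$. At $q=1$ we see that $m$ is the dimension of the $\symm_\gamma$-invariants, which is the coefficient of $t^dM_\gamma$ in $\grFrob$. The idempotent $\theta/\rho(q)$ has constant rank $m$ over $\ZZ[q,1/\rho(q)]$, and $\rho(0)=1$. So at $z=0$ the element $\theta$ is an idempotent of rank $m$. It acts on the simple module indexed by $S$ as $1$ if no $s_i$ with $i\in S$ lies in $\symm_\gamma$, and as $0$ otherwise. Hence $m$ is also the coefficient of $t^dM_\gamma$ in $\Ch_t$. This proves (2).

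For (3), consider the $a\in\AAA_\Omega$ that weakly increase on each block of $\gamma$. The $\symm_\gamma$-orbit sum of $x^a$ has \texttt{neglex} leading monomial $x^a$, so these sums are independent invariants in $R^{(1)}_\Omega$. It remains to show that they span the invariants. Theorem~\ref{flat}(3) gives $R^{(1)}_\Omega\cong\QQ[W_\Omega]$ as $\symm_n$-modules, so we must match these $a$ with the $\symm_\gamma$-orbits on $W_\Omega$. Label position $i$ of $w$ by the priority of $w_i$ there. For $a=\code(w)$, we have $a_i\le a_{i+1}$ exactly when the label decreases from $i$ to $i+1$. The set of labels in each block is constant on an orbit, and exactly one word of the orbit lists each of these sets in decreasing order.
\end{proof}

For the rest of this section, let $\lambda$ be a partition of $k\le n$ with at most $s$ parts, padded with zeros. Take $\Omega=\{\beta:\beta_r\ge\lambda_r\text{ for all }r\}$, and replace the subscript $\Omega$ by $n,\lambda,s$. Let $p_j(\lambda)=\sum_r\max(\lambda_r-j,0)$. The Hall--Littlewood polynomials $P_d\in\ZZ[q][\xx_n]$ are given by
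\[
1+(1-q)\sum_{d\ge1}P_d(x_1,\dots,x_i;q)\,t^d=\prod_{j=1}^i\frac{1-qx_jt}{1-x_jt}.
\]
For $J\subseteq[n]$ and $0\le i\le n$, put $j_i=|J\cap\{i+1,\dots,n\}|$. Let $e_d^J$ be the elementary symmetric polynomial of degree $d$ in the quantities $q^{j_i}x_i$ with $i\notin J$.

Given $a\in\{0,\dots,s-1\}^n$, define partitions $\lambda=\lambda^0,\lambda^1,\dots,\lambda^n$ as follows. Let $m_i$ be part number $a_i+1$ of $\lambda^{i-1}$. Lower this part by one if it is positive, and sort to obtain $\lambda^i$. If $a=\code(w)$, then $\lambda^i$ is the sorted list of the numbers $\max(\lambda_r-|w_1\cdots w_i|_r,0)$. Proposition~\ref{centered} therefore gives
\begin{equation}\label{empty}
a\in\AAA_{n,\lambda,s}\iff\lambda^n=\varnothing .
\end{equation}
Let $\zeta$ be a new variable. Define $G_a$ to be the coefficient of $\zeta^0$ in $\sum_{J\subseteq[n]}\prod_{i=1}^n\omega_i(J)$, where
\begin{equation}\label{weights}
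\omega_i(J)=\begin{cases}
x_i^{a_i}(1-q^{j_i}x_i/\zeta)&\text{if $j_i<m_i$ and $i\notin J$,}\\
0&\text{if $j_i<m_i$ and $i\in J$,}\\
x_i^{a_i}-(q^{-j_i}\zeta)^{a_i}&\text{if $j_i\ge m_i$ and $i\notin J$,}\\
(q^{-j_i}\zeta)^{a_i}&\text{if $j_i\ge m_i$ and $i\in J$.}
\end{cases}
\end{equation}
We use the graded term order \texttt{degrevlex}: of two monomials of equal degree, the larger has the smaller exponent at the first variable where they differ.

\begin{theorem}\label{presentation}
After $q$ is inverted, $I^{(q)}_{n,\lambda,s}$ is generated by
\[
P_s(x_1,\dots,x_i;q)\quad(1\le i\le n)\qquad\text{and}\qquad e^J_d\quad\bigl(J\subseteq[n],\ d>n-|J|-p_{|J|}(\lambda)\bigr).
\]
The polynomials $P_s(x_1,\dots,x_i;q)$, together with the $G_a$ for which $\lambda^n\ne\varnothing$, form a monic \texttt{degrevlex} Gr\"obner basis. If $\lambda_1\le1$, both statements hold over $\ZZ[q]$.
\end{theorem}

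At $q=1$ these generators define Griffin's ideal $I_{n,\lambda,s}$. For $\lambda=(1^k)$ and $s=k$ they are the generators used in~\cite{HRSc}, whose main theorem is thus a case of Theorem~\ref{flat}(3). As an example, for $n=4$, $\lambda=(2,2)$, and $s=2$ we find
\[
G_{0110}=x_2x_3+x_2^2+(1-q)x_1x_2-x_1x_4 .
\]
The same parameters show that inverting $q$ is necessary. At $q=0$ the listed generators give the ideal
\[
\langle h_2(x_1),\ h_2(x_1,x_2),\ h_2(x_1,x_2,x_3),\ h_1(x_1,\dots,x_4)\rangle,
\]
of codimension $8$ rather than $6$.

We do not have a formula like~\eqref{weights} at $q=0$. There is, however, a direct description of the ideal that holds at every $q$. Let $c_1\le c_2\le\cdots$ be the column lengths of $\lambda$. Cut $x_1,\dots,x_k$ into consecutive blocks of these sizes, shortest first. Let $L_{n,\lambda,s}$ be the ideal generated by the elementary symmetric polynomials of positive degree in each block, and by $P_s(x_{k+1},\dots,x_i;q)$ for $k<i\le n$.

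\begin{theorem}\label{largest}
For any element $z$ of any field, $I^{(z)}_{n,\lambda,s}$ is the largest $H_n(z)$-stable ideal contained in the specialization of $L_{n,\lambda,s}$.
\end{theorem}

At $z=1$ over $\QQ$, this is a dual form of the descriptions of harmonic spaces in~\cite{BG,RYZ}. At $z=0$ and $k=n$ it answers the question of Huang--Rhoades: the largest $H_n(0)$-stable ideal inside the invariant ideal of $\symm_{c_1}\times\symm_{c_2}\times\cdots$ has a quotient with graded characteristic $\grFrob(R_\lambda;t)$.

\section{Proofs}\label{Proofs}

We factor an interpolation determinant, and then use flips to show that its factors cancel in Cramer's rule. Fix $W\subseteq[s]^n$. For a word $u$ of length less than $n$ and letters $r\ne r'$, put
\[
N(u;r,r')=|\AAA(W_{ur})\cap\AAA(W_{ur'})|.
\]
Let $E(u;r,r')$ be the number of edges within $W$ that join a word beginning with $ur$ to a word beginning with $ur'$. Exponent vectors are compared in \texttt{neglex}.

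\begin{lemma}\label{interpolation}
For each $b\notin\AAA(W)$ there is a polynomial
\[
f_b=x^b-\sum_{a\in\AAA(W),\ a<b}c_{ab}\,x^a,\qquad c_{ab}\in\QQ(q,\alpha),
\]
that vanishes on $y(W)$. The matrix $M=(y(w)^a)_{w\in W,\,a\in\AAA(W)}$ has determinant
\begin{equation}\label{det}
D=\pm\prod_u\prod_{r<r'}\bigl(q^{|u|_r}\alpha_r-q^{|u|_{r'}}\alpha_{r'}\bigr)^{N(u;r,r')}.
\end{equation}
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. The point $y(rv)$ consists of $\alpha_r$ followed by $y(v)$ with $\alpha_r$ replaced by $q\alpha_r$. Let $f^r_{b'}(x_2,\dots,x_n)$ and $M_r$ be the polynomials and the matrix attached to $W_r$, after this replacement.

Write $b=(b_1,b')$ and $S(b')=\{r:b'\in\AAA(W_r)\}$. If $b\notin\AAA(W)$, then $b_1\ge|S(b')|$. Let $\delta_r(x)=\prod_{r'\ne r}(x-\alpha_{r'})/(\alpha_r-\alpha_{r'})$. The polynomial
\begin{equation}\label{glue}
g_b=x_1^{b_1-|S(b')|}\prod_{r\in S(b')}(x_1-\alpha_r)\cdot\Bigl(x^{b'}+\sum_{r\notin S(b')}\delta_r(x_1)\,(f^r_{b'}-x^{b'})\Bigr)
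\end{equation}
vanishes on $y(W)$ and has leading term $x^b$. Starting from $x^b$, repeatedly replace a monomial $x^c$ with $c\notin\AAA(W)$ by $x^c-g_c$. This process terminates, and its result is the sum in $f_b$.

The matrix $\mathrm{diag}(M_r)^{-1}M$ has rows $(r,a')$ with $a'\in\AAA(W_r)$, and columns $(b_1,b')\in\AAA(W)$. Its entry is $0$ if $a'>b'$, and $\alpha_r^{b_1}$ if $a'=b'$. So it is block triangular, and its diagonal blocks are the Vandermonde matrices of the sets $\{\alpha_r:r\in S(b')\}$. These blocks give the factors of~\eqref{det} with $u$ empty. The $\det M_r$ give the others.
\end{proof}

By Cramer's rule, $f_b$ is unique and $Dc_{ab}\in B$. Moreover $c_{ab}$ is homogeneous of degree $|b|-|a|$ in $\alpha$. Since $D$ remains nonzero at $q=1$, the set $\AAA_\Omega$ indexes the standard monomials of both ideals in Theorem~\ref{criterion}. Their reduced Gr\"obner bases consist of the $f_b|_{q=1}$ and the $f_b$, respectively, for the componentwise minimal $b\notin\AAA_\Omega$.

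\begin{lemma}\label{edges}
We have $E(u;r,r')\le N(u;r,r')$. Suppose that, for every word of $W$ beginning with $ur'$, its flip beginning with $ur$ lies in $W$. Then equality holds, and $\AAA(W_{ur'})\subseteq\AAA(W_{ur})$.
\end{lemma}

\begin{proof}
Write the flip as $ur'v\mapsto ur\phi(v)$. The map $\phi$ is a permutation of words that preserves the length of the longest common prefix of any two words. Induction using~\eqref{lex} shows that $\AAA$ is unchanged by such permutations and preserves inclusions. The set $U=W_{ur}\cap\phi(W_{ur'})$ has $E(u;r,r')$ elements, and $\AAA(U)\subseteq\AAA(W_{ur})\cap\AAA(W_{ur'})$. Under the extra hypothesis, $\AAA(U)=\AAA(W_{ur'})$.
\end{proof}

From now on $W=W_\Omega$. Comparing degrees in $\alpha$ in~\eqref{det} gives $d(\Omega)=\sum_{u,\,r<r'}N(u;r,r')$, while $E(\Omega)=\sum_{u,\,r<r'}E(u;r,r')$. Hence $d(\Omega)\ge E(\Omega)$, and
\begin{equation}\label{local}
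\Omega\text{ is tight}\iff E(u;r,r')=N(u;r,r')\text{ for all }u,r,r'.
\end{equation}
In particular, tightness passes to the set of contents of each $W_r$.

\begin{proof}[Proof of Proposition~\ref{centered}]
Suppose that $r$ has higher priority than $r'$ after the prefix $u$. Let $ur'v\in W$ have content $\beta$. Its flip beginning with $ur$ either has the same content, or moves $m>0$ units from $\beta_{r'}$ to $\beta_r$, where $m=|r'v|_{r'}-|r'v|_r$. In the second case
\[
\beta_r+m-\beta_{r'}=|u|_r-|u|_{r'}<\xi_r-\xi_{r'},
\]
which is~\eqref{closer}. So the flip lies in $W$. By Lemma~\ref{edges}, $\Omega$ is tight and the sets $\AAA(W_{ur})$ are nested according to priority. Recursion~\eqref{lex} now says that $(a_1,a')\in\AAA(W_u)$ exactly when $a'\in\AAA(W_{ur})$ for the letter $r$ with the $(a_1+1)$st highest priority. This is the recursion for the code.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
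The implication (c) $\Rightarrow$ (b) follows by setting $q=1$.

\textbf{(a) $\Rightarrow$ (c).} We prove by induction on $n$ that every $c_{ab}$ lies in $B$, and that $c_{ab}\ne0$ implies
\begin{equation}\label{suffix}
a_i+\dots+a_n\le b_i+\dots+b_n\qquad(1\le i\le n).
\end{equation}
The inductive hypothesis applies to the $f^r_{b'}$ in~\eqref{glue}. So the denominators in $g_b$ are products of differences $\alpha_r-\alpha_{r'}$, and the monomials of $g_b$ satisfy~\eqref{suffix} for $i\ge2$. Both properties pass to $f_b$. It remains to exclude a pole along $\varepsilon=\alpha_r-\alpha_{r'}$ for each $r<r'$. Unique factorization then gives $c_{ab}\in B$, and homogeneity gives~\eqref{suffix} for $i=1$.

Let $\Gamma$ be the graph on $W$ formed by the edges counted by $E(u;r,r')$, over all $u$ with $|u|_r=|u|_{r'}$. By~\eqref{det} and~\eqref{local}, the multiplicity of $\varepsilon$ in $D$ is the number $\kappa$ of edges of $\Gamma$. By Cramer's rule it suffices to show that $\varepsilon^\kappa$ divides $\det(h_j(y(w)))$ for any $|W|$ polynomials $h_j\in B[\xx_n]$.

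Take $w\in W$. Cut its subword in the letters $r,r'$ each time the two letters have occurred equally often. An edge of $\Gamma$ interchanges $r$ and $r'$ in one piece, and this does not move the cuts. Only the last piece can contain unequal numbers of the two letters, so only its flip can change the content. The component of $w$ in $\Gamma$ is therefore a cube $\{w^S:S\subseteq[m]\}$, whose $m$ directions are either all the pieces or all but the last.

Flipping a piece exchanges $q^j\alpha_r$ and $q^j\alpha_{r'}$ in its positions, and changes no other coordinate. Hence
\[
y(w^S)=y(w)+\varepsilon\sum_{l\in S}v_l\qquad\text{for some }v_1,\dots,v_m\in\ZZ[q]^n.
\]
Each difference operator $h(x)\mapsto h(x+\varepsilon v_l)-h(x)$ sends $B[\xx_n]$ into $\varepsilon B[\xx_n]$. Thus
\[
\varepsilon^{|S|}\quad\text{divides}\quad\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}h(y(w^{S'})).
\]
Unitriangular row operations therefore extract $\sum_S|S|=m2^{m-1}$ factors of $\varepsilon$ from the rows of this component. This is its number of edges. Doing the same in every component extracts $\varepsilon^\kappa$.

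\textbf{(b) $\Rightarrow$ (a).} Set $q=1$, fix $r<r'$, and let $\mathcal O$ be the localization of $\QQ[\alpha]$ at the prime $\varepsilon=\alpha_r-\alpha_{r'}$. The multiplicity of $\varepsilon$ in $D$ is now $\sum_uN(u;r,r')$. By (b), every polynomial over $\mathcal O$ agrees on $y(W)$ with an $\mathcal O$-combination of standard monomials. So $D$ divides $\det(h_j(y(w)))$ for all $h_j\in\mathcal O[\xx_n]$. By Lemma~\ref{edges} and~\eqref{local}, it suffices to find such a determinant in which $\varepsilon$ has multiplicity at most $\sum_uE(u;r,r')$.

Divide $W$ into classes according to the positions and values of the letters other than $r,r'$. The edges in question stay within classes. The polynomials $\delta_{r''}$ for $r''\ne r,r'$ have coefficients in $\mathcal O$, as does $\delta_r+\delta_{r'}=1-\sum_{r''}\delta_{r''}$. Products of these give the indicator functions of the classes. We may therefore treat each class separately, delete its other letters, and assume $s=2$.

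List $\Omega=\{\beta^1,\beta^2,\dots\}$ so that the numbers $\eta_l=\beta^l_1-\beta^l_2$ weakly increase in absolute value. Use the polynomials
\[
x^a\prod_{l'<l}\bigl(x_1+\dots+x_n-\beta^{l'}_1\alpha_1-\beta^{l'}_2\alpha_2\bigr),\qquad l\ge1,\quad a\in\AAA_{\{\beta^l\}}.
\]
Their evaluation matrix is block triangular. On words of content $\beta^l$, each displayed linear factor is a nonzero integer times $\varepsilon$. So $\varepsilon$ has multiplicity
\[
\sum_l\bigl(d(\{\beta^l\})+(l-1)\,|W_{\{\beta^l\}}|\bigr)
\]
in the determinant. By Proposition~\ref{centered}, $d(\{\beta^l\})=E(\{\beta^l\})$.

It remains to see that each word of content $\beta^l$ has a neighbor of content $\beta^{l'}$ whenever $l'<l$. The integer $(\eta_l+\eta_{l'})/2$ lies weakly between $0$ and $\eta_l$ and differs from $\eta_l$. So it equals $|u|_1-|u|_2$ for some proper prefix $u$ of the word. The flip just after the longest such prefix changes all the remaining letters, and produces content $\beta^{l'}$.
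\end{proof}

The Hecke stability of $\TT(Y^{(q)})$ over $\QQ(q)$ is due to Meyer, as reported in~\cite{HRSc}; see also~\cite{Meyer}. The next proof begins with an integral version.

\begin{proof}[Proof of Theorem~\ref{flat}]
Let $f\in\II_\Omega$ and $y=y(w)$ with $w\in W$. Note that $y_i\ne y_{i+1}$ in $B$. If $w_i=w_{i+1}$, then $y_{i+1}=qy_i$. Otherwise $s_iy=y(s_iw)\in y(W)$. In both cases~\eqref{action} gives $(T_if)(y)=0$. So $\II_\Omega$ is stable, and hence so is $I^{(q)}_\Omega$.

The $f_b$ lie in $B[\xx_n]$ and $D\ne0$, so they form a $B$-basis of $\II_\Omega$. The polynomials $\bar f_b=f_b|_{\alpha=0}$ therefore form a $\ZZ[q]$-basis of $I^{(q)}_\Omega$. By the homogeneity of $c_{ab}$, the polynomial $\bar f_b$ is the top degree component of $f_b$ in $\xx_n$. This proves (1). The inequalities~\eqref{suffix} imply $x^a\le x^b$ in any term order with $x_1<\dots<x_n$, which proves (2).

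After any specialization, $f_b$ vanishes on $Y$ and still has top degree component $\bar f_b$. So $I^{(z)}_\Omega\subseteq\TT(Y)$. If the points remain distinct, both ideals have codimension $|W|$, which proves (3).
\end{proof}

In the next proof, the relations are verified by the generating function arguments of~\cite{GP,HRSc}. The weights~\eqref{weights} come from unwinding a $q$-analog of the recursion of Garsia--Procesi~\cite{GP}.

\begin{proof}[Proof of Theorem~\ref{presentation}]
Write $I=I^{(q)}_{n,\lambda,s}$. Its quotient is free, so a polynomial lies in $I$ as soon as a nonzero $\ZZ[q]$-multiple of it does.

\textbf{Step 1:} \emph{The proposed generators lie in $I$.} At $y(w)$, the series
\[
\prod_{j=1}^i\frac{1-qx_jt}{1-x_jt}\ \prod_{r=1}^s(1-\alpha_rt)
\]
telescopes to $\prod_r(1-q^{|w_1\cdots w_i|_r}\alpha_rt)$. Its coefficient of $t^s$ thus takes the constant value $(-1)^sq^i\alpha_1\cdots\alpha_s$. Setting $\alpha=0$ gives $(1-q)P_s(x_1,\dots,x_i;q)\in I$.

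The first $n-j$ letters of any $w\in W$ include at least $\lambda_r-j$ copies of $r$. So at $y(w)$ the series
\[
\prod_{i=1}^{n-j}(1+x_it)\Big/\prod_{r}\prod_{0\le c<\lambda_r-j}(1+q^c\alpha_rt)
\]
is a polynomial of degree $n-j-p_j(\lambda)$. Hence $e_d(x_1,\dots,x_{n-j})\in I$ for $d>n-j-p_j(\lambda)$. This handles $J=\{n-j+1,\dots,n\}$. If $i\notin J$ and $i+1\in J$, the identity
\[
T_i(1+q^{c+1}x_it)=q(1+q^cx_{i+1}t)
\]
with $c=j_{i+1}$ gives $T_ie^J_d=q\,e^{s_iJ}_d$. Hecke stability now handles every $J$ of size $j$.

\textbf{Step 2:} \emph{$G_a$ has leading term $x^a$.} The polynomial $G_a$ is homogeneous of degree $|a|$. The numbers $j_1,\dots,j_n$ do not depend on whether $1\in J$. The sum of $\omega_1$ over these two possibilities is congruent to $x_1^{a_1}$ modulo $x_1^{a_1+1}$. So
\[
G_a\equiv x_1^{a_1}G_{(a_2,\dots,a_n)}(x_2,\dots,x_n)\pmod{x_1^{a_1+1}},
\]
where the polynomial on the right is built from $\lambda^1$. The claim follows by induction.

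\textbf{Step 3:} \emph{If $\lambda^n\ne\varnothing$, then $G_a$ lies in the ideal generated by the listed $e^J_d$.} Fix $J$ with $\prod_i\omega_i(J)\ne0$. For $i\notin J$, the weight $\omega_i(J)$ has a factor $\zeta-q^{j_i}x_i$. Therefore
\[
\prod_i\omega_i(J)=\zeta^{-\nu}\,h\prod_{i\notin J}(\zeta-q^{j_i}x_i),\qquad \nu=|\{i:j_i<m_i\}|-\sum_{i\in J}a_i,
\]
for some $h\in\ZZ[q^{\pm1}][\zeta,\xx_n]$. The coefficient of $\zeta^0$ is a combination of the $e^J_d$ with $d\ge n-|J|-\nu$. So it suffices to prove $\nu<p_{|J|}(\lambda)$.

Put $\pi_i=p_{j_i}(\lambda^i)$. Then $\pi_0=p_{|J|}(\lambda)$ and $\pi_n=|\lambda^n|\ge1$. There are three cases for each $i$.
\begin{itemize}
\item If $j_i<m_i$, then $i\notin J$ and $\pi_{i-1}=\pi_i+1$.
\item If $j_i\ge m_i$ and $i\notin J$, then $\pi_{i-1}=\pi_i$.
\item If $j_i\ge m_i$ and $i\in J$, then at most $a_i$ parts of $\lambda^{i-1}$ exceed $j_i$. So
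\[
\pi_{i-1}=p_{j_i+1}(\lambda^{i-1})\ge p_{j_i}(\lambda^{i-1})-a_i=\pi_i-a_i.
\]
\end{itemize}
Summing gives $\pi_0\ge\pi_n+\nu>\nu$. If $\lambda_1\le1$ and $J\ne\varnothing$, this says $\nu<0$, and $J$ contributes nothing. In that case only $J=\varnothing$ remains, and no negative power of $q$ is needed.

Finally, $P_s(x_1,\dots,x_i;q)$ has leading term $x_i^s$. By~\eqref{empty} and Step 2, every monomial outside $\AAA_{n,\lambda,s}$ is divisible by the leading term of a member of the proposed Gr\"obner basis. By Steps 1 and 3, these members lie in the ideal of the proposed generators, which lies in $I$. Theorem~\ref{flat}(1) now gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{largest}]
Write $L=L_{n,\lambda,s}$. The ring $\ZZ[q][\xx_n]/L$ is a tensor product of coinvariant rings with a quotient by polynomials that are monic in successive variables. It is therefore free of rank $s^{n-k}\prod_l c_l!$.

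This rank is the size of the set $W'\subseteq W$ of words whose $l$th block is a permutation of $[c_l]$ for each $l$. Symmetric polynomials in a block are constant on $y(W')$. Step 1 above applies to the last $n-k$ coordinates, with parameters $q^{\lambda_r}\alpha_r$. So over $\QQ(q,\alpha)$ we have $L\subseteq\TT(y(W'))$, with equality by codimension. Since $\TT(y(W))\subseteq\TT(y(W'))$, freeness gives
\begin{equation}\label{inL}
I^{(q)}_{n,\lambda,s}\subseteq L\quad\text{over }\ZZ[q].
\end{equation}

Now specialize to $z\in K$. We claim that the monomials indexed by $\AAA_{n,\lambda,s}$ are independent modulo every Hecke-stable ideal $N\subseteq L$. Applied to $N+I^{(z)}_{n,\lambda,s}$, this proves the theorem.

We induct on $n$, the case $n=0$ being trivial. Suppose that $N$ contains a nontrivial combination of these monomials, and let $r<s$ be the least exponent of $x_1$ in it. Compute $\lambda^1$ from $a_1=r$. The ideal
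\[
N'=\{g|_{x_1=0}:x_1^rg\in N\}\subseteq K[x_2,\dots,x_n]
\]
is stable under $T_2,\dots,T_{n-1}$. By~\eqref{empty} we have $|\lambda^1|\le n-1$, and $N'$ contains a nontrivial combination of monomials indexed by $\AAA_{n-1,\lambda^1,s}$. We obtain a contradiction by showing that $N'\subseteq L_{n-1,\lambda^1,s}$, with the variables renumbered.

Let $x_1,\dots,x_p$ be the variables in blocks of size at most $r$. We have $p<n$, since otherwise $\lambda^1=\lambda$ would have size $n$. Let $L'\subseteq L$ be generated by the relations of these blocks. For $1\le i\le p$, put
\[
Q_i=\langle P_r(x_1;z),\dots,P_r(x_1,\dots,x_i;z)\rangle\subseteq K[\xx_n].
\]
By Theorem~\ref{presentation}, $Q_i$ is generated by $I^{(z)}_{i,\varnothing,r}$, so it is stable under $T_1,\dots,T_{i-1}$. Applying~\eqref{inL} to the partition of $p$ formed by these short columns, with $r$ letters, gives $Q_i\subseteq L'$.

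Take $f_0=x_1^rg\in N$ and put $f_i=T_if_{i-1}$. Then $f_{i-1}\in Q_i$ for $1\le i\le p$. Rearranging~\eqref{action} gives
\[
(x_{i+1}-x_i)f_i=(x_{i+1}-zx_i)\,s_if_{i-1}+(z-1)x_{i+1}f_{i-1}.
\]
Apply $\tau_i=s_ps_{p-1}\cdots s_{i+1}$, where $\tau_p=1$. It fixes $x_1,\dots,x_i$ and sends $x_{i+1}$ to $x_{p+1}$, so
\[
(x_{p+1}-x_i)\,\tau_if_i\equiv(x_{p+1}-zx_i)\,\tau_{i-1}f_{i-1}\pmod{L'}.
\]
Combining these congruences yields
\[
\prod_{i=1}^p(x_{p+1}-x_i)\cdot f_p\equiv\prod_{i=1}^p(x_{p+1}-zx_i)\cdot\tau_0f_0\pmod{L'}.
\]
Both products are congruent to $x_{p+1}^p$, which is not a zero divisor modulo $L'$. Since $f_p\in N\subseteq L$, we conclude that $\tau_0f_0=x_{p+1}^r\,\tau_0g$ lies in $L$.

Let $c$ be the size of the block beginning with $x_{p+1}$, or let $c=s$ if $p=k$. Then $c>r$ and $x_{p+1}^c\in L$. Setting $x_{p+1}=0$ turns $L$ into $L_{n-1,\lambda^1,s}$; the block sizes stay in increasing order because $c-1\ge r$. This divides the codimension by $c$, so $K[\xx_n]/L$ is free over $K[x_{p+1}]/\langle x_{p+1}^c\rangle$. It follows that $\tau_0g\in L+\langle x_{p+1}\rangle$. Equivalently, $g|_{x_1=0}\in L_{n-1,\lambda^1,s}$, as required.
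\end{proof}

\end{document}
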